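\documentclass[aps,prl,preprint,showpacs]{revtex4-1}
\usepackage{amsmath}
\begin{document}

\title{Regular Coils as Ground States of Confined Multishell Carbon Nanotubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Regular coils are known to be stationary shapes of the formation energy $\int(m+\alpha k^2)\,ds$ of a multishell carbon nanotube. We minimize this energy over all space curves that advance along a cylindrical channel of radius $R$, assuming neither symmetry, nor small slopes, nor contact with the wall. With $\mu=-mR^2/\alpha$, a regular coil is proved to be the only ground state for $0<\mu\le1$, and its ratio of pitch $p$ to radius $r_0$ is given in closed form. The coil is metastable for $1<\mu<4/3$, however long it is. All three thresholds are sharp. The coil with $p/r_0=2\pi$ occurs at $\mu=5/4$, where it is the only minimizer among tubes whose pitch angle stays above $17.1^\circ$. The minimality results extend to the untruncated multishell energy, and they establish the global minimality of helical buckling for a rod that does not turn back in a pipe.
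\end{abstract}
\pacs{61.48.De, 46.32.+x, 46.70.Hg}
\maketitle

Multishell carbon nanotubes (MCTs) \cite{1} are often curved when grown catalytically, and some of them are regular coils of many turns \cite{2}. Ou-Yang, Su, and Wang \cite{3} traced this to the shape formation energy
\begin{equation}
F=\int_0^l (m+\alpha k^2)\,ds , \tag{1}
\end{equation}
where $k$ is the curvature of the tube axis, $\alpha>0$, and interlayer adhesion can make $m$ negative. They showed that regular coils are among the stationary shapes of $F$, and that the stationary coil with $F=0$ has $p/r_0=2\pi$. Zhou \cite{4} retained the full dependence on $k$, found the same ratio, and added the in-plane strain energy. A recent review is Ref.~\cite{5}.

Stationarity does not explain why a long tube should be regular. A clamped helical elastica of fixed length is not a minimizer beyond one turn \cite{6}, and infinitely long helices of isotropic rods are unstable \cite{7}. In fact Eq.~(1) has no lower bound when $m<0$. A coil of pitch angle $\theta$ has energy $(m+\alpha\cos^4\theta/r_0^2)/\sin\theta$ per unit height, which tends to $-\infty$ for wide, flat coils. A ground state requires something, such as a pore or neighbouring tubes, to limit the lateral motion.

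Compressed rods in pipes have long been known to coil \cite{8}. The large-deflection theories of their equilibria, stability, and minimizers take the rod to lie on the wall \cite{9,10}, or take it to be a helix \cite{11}. Rods free to leave the wall have been treated numerically \cite{11,12,13}. We know of no proof, beyond the small-slope approximation, that the helix does better than every zigzag, modulated coil, or irregular curve passing through the interior.

Two questions therefore remain. Is a regular coil ever the shape of lowest energy, and if so, for which pitches?

In this Letter we answer both for a tube in a cylindrical channel. We write the energy density exactly as a total derivative plus terms that are nonnegative and vanish together only on a regular coil. It follows that the ground states of Eq.~(1) are coils with $p/r_0\ge2\sqrt2\,\pi$, and that the coils with $\sqrt2\,\pi<p/r_0<2\sqrt2\,\pi$ are metastable. The second range contains the ratio $2\pi$ and the measured ratios quoted in Ref.~\cite{3}. Adding a total derivative is a classical device of the calculus of variations. Ours extends the product of position and tangent with which Chakerian bounded the total curvature of a confined closed curve \cite{14}.

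We first specify the problem. The axis of the tube stays within a distance $R$ of the $z$ axis, so that $R$ is the channel radius minus the outer tube radius. We measure lengths in units of $R$ and energies in units of $\alpha/R$. Then
\begin{equation}
F=\int_0^l(k^2-\mu)\,ds,\qquad \mu=-mR^2/\alpha . \tag{2}
\end{equation}
Write the axis curve and its unit tangent as ${\bf r}={\bf w}+z{\bf e}_z$ and ${\bf t}={\bf v}+c\,{\bf e}_z$, with ${\bf w}$ and ${\bf v}$ perpendicular to ${\bf e}_z$. Thus $c=\sin\theta$, where $\theta(s)$ is the local pitch angle. We define
\begin{equation}
u=|{\bf v}|^2=1-c^2,\qquad x=1-|{\bf w}|^2,\qquad q={\bf w}\cdot{\bf v}. \tag{3}
\end{equation}

A tube is called admissible if its curvature is square integrable, it stays in the channel ($0\le x\le1$), and it does not turn back ($c\ge0$). The last condition excludes hairpins, with which a tube could fill a wide channel many times over. In narrow channels it will turn out to be automatic. We do not forbid self-contact, which only enlarges the class of competitors.

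The height $Z=\int c\,ds>0$ is prescribed, while the length $l$ is free because the tube can grow. Unless stated otherwise we require $q=0$ at both ends. This holds for an end that is tangent to the wall, parallel to the channel axis, or located on that axis. A ground state is a minimizer of $F$ in this class.

For $\mu\le0$ we have $F\ge|\mu|Z$, and the straight tube attains this bound. Let $\mu>0$ from now on. A regular coil on the wall has $x=0$, constant $c$, and $k=u$, so that $F/Z=(u^2-\mu)/c$. This is stationary at $c=c_0\in(0,1)$, with the value $-\lambda$, when
\begin{equation}
\mu=u_0^2+\lambda c_0,\qquad \lambda=4c_0u_0,\qquad u_0=1-c_0^2 . \tag{4}
\end{equation}
Here $\lambda$ is the axial force, and $\lambda=4c_0u_0$ is the known force--pitch relation of a torque-free helical rod on a cylinder \cite{9,11}. The larger root of Eq.~(4) is $c_0^2=(1+\sqrt{4-3\mu})/3$. It describes the coil
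\begin{equation}
r_0=R,\qquad
\frac{p}{r_0}=2\pi\left(\frac{1+\sqrt{4-3\mu}}{2-\sqrt{4-3\mu}}\right)^{1/2}. \tag{5}
\end{equation}
This coil has $F+\lambda Z=0$. Any other coil on the wall has $F+\lambda Z=V(c)\,l$, where Eq.~(4) gives
\begin{align}
V(c)&=u^2-\mu+\lambda c
=(u-u_0)^2+2u_0(u-u_0)+4c_0u_0(c-c_0)\notag\\
&=(c-c_0)^2\left[(c+c_0)^2-2u_0\right]. \tag{6}
\end{align}

We now turn to an arbitrary tube. For a constant $\delta>0$, to be chosen below, let
\begin{equation}
G_0=u_0-\delta(c-c_0),\qquad G=G_0-\tfrac14\delta^2x,\qquad
{\bf Q}=G\,{\bf w}-\delta q\,{\bf e}_z . \tag{7}
\end{equation}
With a subscript $s$ for $d/ds$, we have $x_s=-2q$, $q_s=u+{\bf w}\cdot{\bf t}_s$, and $c_s={\bf e}_z\cdot{\bf t}_s$. Therefore
\[
(2Gq)_s=2{\bf Q}\cdot{\bf t}_s+\delta^2q^2+2Gu .
\]
Since $k^2=|{\bf t}_s|^2$ and $|{\bf Q}|^2=(1-x)G^2+\delta^2q^2$, completing the square gives
\begin{equation}
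k^2-\mu+\lambda c+(2Gq)_s=|{\bf t}_s+{\bf Q}|^2+U, \tag{8}
\end{equation}
where $U=\lambda c-\mu+2Gu-(1-x)G^2$. The terms in $q^2$ have cancelled, which is the purpose of the coefficient $\delta^2/4$ in $G$. The remainder $U$ depends on $c$ and $x$ alone.

At $x=0$ we have $U=V-(u-G_0)^2$, with $u-G_0=(c-c_0)(\delta-c-c_0)$. By Eq.~(6),
\[
U(c,0)=(c-c_0)^2\left[2\delta(c+c_0)-\delta^2-2u_0\right].
\]
Moreover $U(c,x)-U(c,0)=xG_0^2-\tfrac12\delta^2ux+(1-x)(G_0^2-G^2)$. Integrating Eq.~(8), we obtain the exact identity
\begin{equation}
F+\lambda Z+\big[2Gq\big]_0^l=\int_0^l\Big\{|{\bf t}_s+{\bf Q}|^2
+2\delta(c-c_0)^2(c-c_1)+xW\Big\}\,ds , \tag{9}
\end{equation}
in which
\begin{equation}
c_1=\frac{\delta}{2}+\frac{u_0}{\delta}-c_0,\qquad
W=G_0^2-\frac{\delta^2u}{2}+\frac{\delta^2}{16}(1-x)(8G_0-\delta^2x). \tag{10}
\end{equation}

The term $xW$ governs excursions from the wall. To make it nonnegative in the whole channel we choose
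\begin{equation}
\delta=\frac{u_0}{A-c_0},\qquad A=\sqrt{3/2}. \tag{11}
\end{equation}
Then $G_0=\delta(A-c)$. Because $(A-c)^2-u/2=(1-Ac)^2$, Eq.~(10) becomes
\begin{align}
W&=\delta^2(1-Ac)^2+\frac{\delta^3}{16}(1-x)\left[8(A-c)-\delta x\right], \tag{12}\\
c_1&=\frac32(A-c_0)-\frac{1}{4(A-c_0)} . \tag{13}
\end{align}
The inequality $\delta<A$ is equivalent to $c_0^2-Ac_0+\tfrac12>0$, which always holds. Also $A<8(A-1)$. The square bracket in Eq.~(12) is therefore positive, so $W\ge0$, with equality only at $x=1$, $c=1/A$. By Eq.~(13), $c_1$ decreases with $c_0$ and vanishes at $c_0=1/A=\sqrt{2/3}$. On the branch (5), this means that $c_1\le0$ exactly when $\mu\le1$.

We can now prove that the coil is the ground state. For $0<\mu\le1$ every term on the right of Eq.~(9) is nonnegative, and the boundary term vanishes. Hence
\begin{equation}
F\ge-\lambda Z . \tag{14}
\end{equation}
Suppose equality holds. The continuous function $c$ can then take only the values $c_0$ and, if $\mu=1$, zero. As $Z>0$, it equals $c_0$ everywhere. Next, $xW=0$ forces $x\equiv0$ or $x\equiv1$. The second case would give ${\bf w}\equiv0$, contrary to $|{\bf v}|^2=u_0>0$. Thus ${\bf w}$ runs around the unit circle at constant speed.

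{\it For $0<\mu\le1$ the regular coil (5) is therefore the only ground state, at every height $Z$, up to the rigid motions and reflections that preserve the channel.} In particular, the straight tube ceases to be a ground state as soon as $m<0$. For small $\mu$, Eq.~(5) reduces to $p=4\pi\sqrt{\alpha/|m|}$, the small-slope law of Ref.~\cite{8}.

The upper limit is sharp as well. For $\mu>1$ the energy $(u^2-\mu)/c$ per unit height tends to $-\infty$ as $c\to0$. The energy then favours a stack of rings, limited only by contact between turns.

Regularity does not depend on the end conditions or on exact minimization. For $\mu\le1$ we have $c_0\ge1/A$, which is equivalent to $\delta A\le1$. Since $0\le\delta^2x/4\le2G_0$, it follows that $|G|\le G_0\le1$. Hence the boundary term in Eq.~(9) is at most $4$ in magnitude for arbitrary ends. For $\mu<1$ we also have
\[
U\ge\delta|c_1|(c-c_0)^2+x\left[W+\delta|c_1|(c-c_0)^2\right].
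\]
The square bracket is continuous and, since $c_0\ne1/A$, has no zero for $0\le c,x\le1$. So there is a $\kappa>0$, depending only on $\mu$, such that every admissible tube obeys
\begin{equation}
\kappa\int_0^l\left[(c-c_0)^2+x\right]ds\le F+\lambda Z+4 . \tag{15}
\end{equation}
If a tube exceeds the energy of the coil by a bounded amount, its radius and pitch angle can differ appreciably from those of the coil only over a bounded length, however long the tube is.

The same identity solves the problem of a rod of fixed length $l$ compressed to a height $Z=\bar c\,l<l$. Choose $c_0=\max(\bar c,\sqrt{2/3})$, and define $\mu$ and $\lambda$ by Eq.~(4). Then Eq.~(9) gives
\begin{equation}
\int_0^lk^2ds\ge l\,\Psi(\bar c),\qquad
\Psi(\bar c)=
\begin{cases}
(1-\bar c^{\,2})^2, & \bar c\ge\sqrt{2/3},\\[2pt]
1-\dfrac{4\sqrt6}{9}\,\bar c, & \bar c\le\sqrt{2/3}.
\end{cases} \tag{16}
\end{equation}
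For arbitrary ends one subtracts $4$ from the right side. In the first range the helix attains the bound, and by the argument above no other curve does.

In the second range the bound is attained up to a term that stays bounded as $l\to\infty$. Indeed, a curve on the wall has $k^2=\theta_s^2+\cos^4\theta$. A coil with $c=\sqrt{2/3}$ can thus be joined to rings with $c=0$ over a unit length at bounded cost. The proportions fixed by $\bar c$ give the linear part of $\Psi$, which by Eq.~(6) lies strictly below $(1-\bar c^{\,2})^2$ for $0<\bar c<\sqrt{2/3}$. Uniform helical buckling is therefore globally optimal at all lengths exactly up to a relative shortening of $1-\sqrt{2/3}\approx18.4\%$.

We next consider $1<\mu<4/3$, which a quench may reach without carrying the tube into the collapsed state. Take $\delta=\sqrt{2u_0}$ in Eqs.~(9) and (10). Then $c_1=\sqrt{2u_0}-c_0$, which is less than $c_0$ precisely when $c_0^2>1/3$. At $c=c_0$ and $x=0$ we have $W=u_0^2>0$. Hence there is an $\epsilon>0$, depending only on $\mu$, such that $c>c_1$ and $W>0$ whenever $|c-c_0|<\epsilon$ and $x<\epsilon$. Among tubes within these limits, the coil (5) is the only minimizer. {\it It is thus metastable for $1<\mu<4/3$, in a neighbourhood that does not shrink with its length.}

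Conversely, if $c_0^2\le1/3$, then $V(c)<0$ just below $c_0$, so slightly flatter coils have less energy at the same height. For $\mu>4/3$, Eq.~(4) has no root. A coil that does not touch the wall lowers its energy by widening at fixed $c$. No other regular coil is therefore locally stable.

The ratio $p/r_0=2\pi$ corresponds to $c_0^2=1/2$ and $\mu=5/4$. For it the choice (11) gives much more than local stability, since $W\ge0$ throughout the channel and $c_1\approx0.2935$. {\it The $2\pi$ coil is the only minimizer among all tubes whose pitch angle everywhere exceeds $17.1^\circ$.} This angle cannot be lowered to $17.0^\circ$, because $V(c)<0$ for $c<1-1/\sqrt2\approx0.2929$. This coil has the same proportions as that of Ref.~\cite{3}, but it is held by the wall and needs no torque about the channel axis.

The minimality results do not require the approximation of small curvature. For a tube with inner and outer radii $\rho_i$ and $\rho_o$, the untruncated energy \cite{3}, with the in-plane strain of an untwisted tube included \cite{4}, is $F=\int\Phi(k^2)\,ds$ in physical units, where
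\begin{equation}
\Phi(k^2)=m+\frac{\pi k_c}{d}\int_{\rho_i}^{\rho_o}
\left(\frac1{\sqrt{1-k^2\rho^2}}-1\right)\frac{d\rho}{\rho}
+\frac{\pi E}{8}(\rho_o^4-\rho_i^4)k^2 . \tag{17}
\end{equation}
Here $k\rho_o<1$, $k_c$ is the bending modulus of a layer, $d$ is the layer spacing, and $E$ is Young's modulus. The model of Ref.~\cite{3} has $E=0$.

The function $\Phi$ is convex in $k^2$ and has $\Phi'>0$, which is all that the argument needs. Let $k_0=u_0/R$ and $\tau_0=c_0\sqrt{u_0}/R$ be the curvature and the magnitude of the torsion of a coil on the wall. Convexity gives $\Phi(k^2)\ge\tilde m+\tilde\alpha k^2$, with equality on that coil, where $\tilde\alpha=\Phi'(k_0^2)$ and $\tilde m=\Phi(k_0^2)-\tilde\alpha k_0^2$. For this quadratic lower bound, Eq.~(4) reads
\begin{equation}
\Phi(k_0^2)+4\tau_0^2\,\Phi'(k_0^2)=0 . \tag{18}
\end{equation}
A coil satisfying Eq.~(18) thus inherits every minimality property proved above. It is the only ground state if $p/r_0\ge2\sqrt2\,\pi$, and it is locally stable if $p/r_0>\sqrt2\,\pi$. The left side of Eq.~(18) equals $m$ at $u_0=0$ and increases strictly for $u_0\le1/2$, so in that range $m$ determines the pitch uniquely. We claim sharpness of the two limiting ratios only for Eq.~(1).

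In a narrow channel, $R\le\rho_o$, no restriction on the pitch angle has to be imposed. Replace any finite part of an infinite coil by an arbitrary tube in the channel. Suppose that at $s_0$ the tangent makes an angle $0<\phi\le\pi/2$ with ${\bf e}_z$, and let ${\bf e}$ be the direction of ${\bf v}(s_0)$. Since $k<1/\rho_o$,
\[
{\bf t}\cdot{\bf e}>\sin\left(\phi-|s-s_0|/\rho_o\right)
\qquad\text{for } 0<|s-s_0|\le\rho_o\phi .
\]
The integral of the left side over this interval is at most $2R$, so $\cos\phi>1-R/\rho_o$. Being continuous, $c$ can never reach zero, and $c>1-R/\rho_o$ everywhere. If $R\le0.7\rho_o$, then $c>0.3$, while Eq.~(13) gives $c_1<0.3$ for all $c_0^2\ge1/2$. In such a channel every coil with $p/r_0\ge2\pi$ that satisfies Eq.~(18) has less energy than all of its finite modifications. This includes the $2\pi$ coil itself when $0.5\rho_o<R\le0.7\rho_o$.

Finally we compare with the observations of Zhang {\it et al.}~\cite{2}, as read in Ref.~\cite{3}. The two coils there have $r_0\approx100$ nm and $p/r_0\approx6$ and $7$. By Eq.~(5) they correspond to $\mu\approx1.27$ and $1.19$, both in the metastable range. The theory then also fixes the size of the coil, $r_0=\sqrt{\mu\alpha/|m|}$.

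We take the mid-range radii $\rho_i=2.5$ nm and $\rho_o=8.75$ nm. The constants of Ref.~\cite{3} for commensurate layers give $m\approx-1.25\times10^3$ eV/nm. Layer bending alone gives $\alpha\approx190$ eV\,nm, far too little to support coils of this size. With the strain term of Eq.~(17) and $E\approx1$ TPa, one finds $\alpha\approx1.4\times10^7$ eV\,nm and $r_0\approx120$ nm, close to the observed radius. This is only an order-of-magnitude check. Lattice mismatch lowers $|m|$, pentagon--heptagon pairs relax the strain, and we do not know what confinement those tubes experienced as they grew.

In summary, for an MCT that advances along a cylindrical channel, the energy (1) selects a straight tube for $\mu\le0$, a unique regular coil for $0<\mu\le1$, and collapse beyond, with the coil remaining metastable up to $\mu=4/3$. The regularity of the coil follows from the identity (9) and is not assumed. In this setting $2\pi$ is not a universal ratio. It is the geometric mean of the two sharp limits, $\sqrt2\,\pi$ and $2\sqrt2\,\pi$, between which a metastable coil must lie.

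\end{document}
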